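\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Hol}{\mathrm{Hol}}
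\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Homology of the intersection of opposed real big cells]
{The homology of the intersection of opposed big cells in real flag
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homology of the intersection of two opposed big cells in
the real flag variety of an arbitrary split simple group. Each connected
component is homotopy equivalent to a complex projective variety, and its
integral homology is a direct sum of shifted homologies of smooth Hessenberg
varieties. The Betti numbers are given, in all degrees, by a canonical basis.
The same results hold for the open double Bruhat cell.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group which is split over $\R$, and let $\cB$
be its real flag variety. Each Borel subgroup has one open orbit on $\cB$,
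its big cell, and this orbit is a Euclidean space. The big cells of two
opposite Borel subgroups, on the other hand, meet in a set with a great deal
of topology. We denote this set by $\cB^*$.

The connected components of $\cB^*$ were worked out in \cite{Rie,SSV,GSV}.
For $SL_n$ there are $2,6,20,52$ of them when $n=2,3,4,5$, and
$3\cdot2^{n-1}$ when $n\ge6$. Much less is known about what the components
look like. Marsh and Rietsch \cite{MR} showed that in type $G_2$ ten of them
have Euler characteristic $1$ and the eleventh has Euler characteristic $2$,
and they pointed out that these integers had no known interpretation through
canonical bases. Alves and Saldanha \cite{AS} proved that for $SL_n$ the
components are all contractible if and only if $n\le5$. To our knowledge the
homology groups have not been computed even for $G_2$ or $SL_6$; compare
\cite{AL}.

In this paper we compute the homology of $\cB^*$ in every type and in every
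degree. Let $\fg=\fk\oplus\fp$ be a Cartan decomposition, let $H\in\fp$ be
half the sum of the positive coroots, and consider the compact manifold
\[
\cF_1=\{\xi\in\fk\ |\ [\xi,[\xi,H]]=-H\}.
\]
Its connected components $Y$ are smooth complex projective varieties. We
prove in Theorem~\ref{t:homology} that $\cB^*$ is homotopy equivalent to a
complex projective variety containing $\cF_1$, and that
\begin{equation}\label{e:main}
H_j(\cB^*,\Z)\cong\bigoplus_Y H_{j-2d(Y)}(Y,\Z),
\end{equation}
where $d(Y)$ is obtained by counting eigenvalues of $\ad\xi$. This
decomposition holds for each component of $\cB^*$ separately.
Theorem~\ref{t:betti} then gives the Poincar\'e polynomial in terms of root
data and the canonical basis of Lusztig and Yun \cite{LY}. Both theorems are
proved for a sequence of varieties $\cB^*_m$, of which the first is $\cB^*$
and the second is the open double Bruhat cell modulo the torus.

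In type $G_2$ it follows that ten components are contractible and the
eleventh is a $2$--sphere up to homotopy. For $SL_n$ there is homology of odd
degree precisely when $n\ge8$, and the top degree is $n^2/4-O(n^{3/2})$. The
results for $n\le8$ are in Table~II. We note three limitations. Torsion is
reduced by \eqref{e:main} to torsion in the varieties $Y$, but we do not
decide whether there is any. We sort the $Y$ among the components of $\cB^*$
by an explicit rule only in types $A$ and $G_2$. And our canonical basis is
not that of the quantum enveloping algebra, which is the one meant in
\cite{MR}.

There are two main tools. The first, used in Sections 3 and 4, is the theory
of harmonic maps from a disc to the symmetric space of $G$. Here we follow
the plan by which Hitchin \cite{Hit} studied real character varieties. A
corresponding relation between complex braid varieties and affine Springer
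fibres was proposed in \cite{Tri,BBMY}. Polygons arise from harmonic maps of
the plane in \cite{HTTW,DW}, and harmonic maps of high energy are studied in
\cite{KNPS,Moc}. As we want only a homotopy equivalence, we can work with
rough estimates, which we prove directly. The second tool, used in
Sections 5 and 6, is the Hessenberg paving of Goresky, Kottwitz and
MacPherson \cite{GKM}, followed by a Fourier transform as in \cite{CVX}.

\section{Polygons of flags}

\subsection{Preliminaries}
From now on $G$ is the split real form of a simply connected simple complex
group of rank $r$. Two Borel subgroups are \emph{opposed} if they intersect
in a torus. We fix such a pair $B^\pm$, with $T=B^+\cap B^-$ and Weyl group
$W$. Let $\fg=\fk\oplus\fp$ be a Cartan decomposition with
$\fa=\mathrm{Lie}(T)\subset\fp$, and let $K\subset K_\C$ be the corresponding
groups, which are connected. The adjoint action is written $g\cdot A$.

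We put $H=\rho^\vee\in\fa$ and scale the Killing form so that $|H|=1$. The
stabilizer of $H$ in $K_\C$ is $M=K\cap T\cong(\Z/2)^r$. So the orbit
$\cO=K\cdot H$ is a copy of $\cB=K/M$. It contains $-H=w_0H$.

Let $q=(q_1,\dots,q_r)$ be homogeneous generators of the $K_\C$--invariant
polynomials on $\fp_\C$. They restrict to generators of the $W$--invariants
on $\fa_\C$. By \cite{KR} and the polar decomposition of $K_\C$, any
$A\in\fp_\C$ with $q(A)$ close to $q(H)$ can be written as
\begin{equation}\label{e:polar}
A=\exp(iN)k\cdot\Lambda,\qquad N\in\fk,\quad k\in K,\quad\Lambda\in\fa_\C,
\quad|\Lambda-H|=O(|q(A)-q(H)|).
\end{equation}
Here $N=N(A)$, $kM$ and $\Lambda$ are unique and depend smoothly on $A$, and
$N(-A)=N(A)$. We set $\nu(A)=k\cdot H$. The map $\nu$ is $K$--equivariant and
is the identity on $\cO$.

\begin{defn}
For $m\ge1$ let $\cB^*_m$ be the set of $(B_1,\dots,B_m)\in\cB^m$ such that
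consecutive terms of the sequence $B^+,B_1,\dots,B_m,B^-$ are opposed.
\end{defn}

Thus $\cB^*_1=\cB^*$, and $\cB^*_2=(B^+\dot w_0B^+\cap B^-\dot w_0B^-)/T$.
We fix $m$ and put $p=m+2$. The letter $C$ will denote positive constants
depending only on $G$ and $m$.

\subsection{The symmetric space}
Let $X=G/K$, with base point $o$. Every tangent space of $X$ is identified
with $\fp$ up to the action of $K$, compatibly with parallel transport. So
$\cO$, $q$ and $\nu$ make sense in every complexified tangent space.

Each $B\in\cB$ defines a unit vector field $e_B$ on $X$, by the rule that
$e_B(go)=g_*H$ whenever $B=gB^+g\inv$. At each point of $X$ the map
$B\mapsto e_B$ identifies $\cB$ with $\cO$. The field $e_B$ is the gradient
of a concave function $\beta_B$, the negative of a Busemann function, and
\begin{equation}\label{e:shape}
\nabla e_B=-S,\qquad S=\bigl((\ad e_B)^2\bigr)^{1/2}.
\end{equation}
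The operator $S$ is $\ge1$ on the tangent space of $\cO$ at $e_B$. It
vanishes on the normal space, which contains $e_B$.

If $B$ and $B'$ are opposed, then $\beta_B+\beta_{B'}$ attains its maximum on
the flat where $e_{B'}=-e_B$. For $y\in X$ we put
\[
(B|B')_y=\max_X(\beta_B+\beta_{B'})-(\beta_B+\beta_{B'})(y).
\]
This function is continuous, $G$--invariant and $2$--Lipschitz in $y$.

\subsection{The spaces $\cC$ and $\Gamma$}
Let $\cC$ be the space of tuples $\mathbf B=(y;(B_j)_{j\in\Z/p})$ with
$y\in X$ and with $B_j$ opposed to $B_{j+1}$ for all $j$. The map
$\mathbf B\mapsto B_0$ is a fibre bundle over $\cB$. Its fibre is the product
of $X$, a big cell and $\cB^*_m$. Let $\cC(R)\subset\cC$ be the subset where
$(B_j|B_{j+1})_y<R$ for all $j$.

\begin{lem}\label{l:exhaust}
For large $R$ the inclusion $\cC(R)\subset\cC$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Translating by $\exp\fp$ we may restrict to $y=o$. Take a representation
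whose highest weight is a positive multiple of $\langle H,\cdot\rangle$, with
a $K$--invariant norm. It is self--dual. If $\eta_B$ is a unit vector on the
line fixed by $B$, then we may take $\beta_B(go)=-C\log|g\inv\eta_B|$. Hence
$(B|B')_o=-C\log|\omega(\eta_B,\eta_{B'})|$ for a suitably scaled invariant
bilinear form $\omega$. So the sets in question are the sets $\{F>\eps\}$ for
one positive continuous semi--algebraic function $F$. By Hardt's theorem $F$
is a trivial fibration over some interval $(0,\eps_0)$, and the lemma
follows.
\end{proof}

Since $-H\in\cO$, the expression $c(z)=q(z^{m/2}H)$ is a polynomial in $z$.
We define
\[
\Gamma=\Bigl\{\phi=\sum_{j=0}^m\phi_jz^j\in\fp_\C[z]\ \Big|\
\phi_{m-j}=\bar\phi_j,\ \ q(\phi)=c\Bigr\}.
\]
Equivalently, $\Gamma$ consists of the polynomials $\phi$ with
$z^{-m/2}\phi(z)\in\cO$ for $|z|=1$. It is a compact real algebraic set. The
$K$--equivariant map $\phi\mapsto\phi(1)$ is a fibre bundle over $\cO$, and
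we write $\Gamma_H$ for the fibre over $H$. In the next two sections we show
that $\cB^*_m$ is homotopy equivalent to $\Gamma_H$.

\section{Harmonic maps of the disc}

\subsection{Standard facts}
Let $D$ be the closed unit disc. A Lipschitz map $\partial D\to X$ has a
unique harmonic extension. It is continuous on $D$, smooth in the interior,
and minimizes $\int|df|^2$; see \cite{HKW}. If $f$ is harmonic then $f_z$ is
a holomorphic section of $f^*T_\C X$, so $q(f_z)$ is holomorphic. In a
holomorphic coordinate $a+ib$ Bochner's formula reads
\begin{equation}\label{e:bochner}
\tfrac12\Delta|df|^2=|\nabla df|^2+2\,|[f_a,f_b]|^2.
\end{equation}
If $g$ is a second harmonic map and $P$ is parallel transport from $g(z)$ to
$f(z)$, then by \cite{SY}
\begin{equation}\label{e:SY}
\Delta\dist(f,g)^2\ge2\,|df-P\,dg|^2.
\end{equation}
In particular the harmonic extension depends continuously on the boundary
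values, uniformly on $D$ and hence with all derivatives in the interior.

Let $\Harm$ be the space of smooth harmonic maps $D\to X$, and let $\Hol$ be
the space of smooth maps $D\to\fp_\C$ which are holomorphic in the interior.
Both carry the $C^\infty$ topology. For $0<\eps\le1\le t$ we put
\[
\cU(\eps)=\{\phi\in\Hol\ |\ |q(\phi)-c|<\eps\},\qquad
\cH_t(\eps)=\{f\in\Harm\ |\ |q(f_z/t)-c|<\eps\}.
\]
Simpson's estimate (see \cite[\S2]{Moc}) says that
\begin{equation}\label{e:simpson}
|df|\le Ct\quad\text{on }|z|\le7/8,\qquad\text{for all }f\in\cH_t(\eps).
\end{equation}
Indeed, where $|df|/t$ is large $f_z/|f_z|$ is nearly nilpotent, so that
\eqref{e:bochner} gives $\Delta|df|^2\ge|df|^4/C$, and Ahlfors' comparison
argument applies.

For $f\in\Harm$ pull back the principal $K$--bundle $G\to X$ with its
connection. The complexified bundle is holomorphic. By the factorization
theorem for loop groups \cite[Ch.~8]{PS}, it has a holomorphic section which
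lies in the $K$--bundle over $\partial D$. This section is unique if we ask
that its value at $z=1$ belong to $\exp\fp$. Let $\phi_f\in\Hol$ be $f_z$
expressed in this frame.

\begin{thm}[Donaldson]\label{t:don}
The map $f\mapsto(f(1),\phi_f)$ is a homeomorphism $\Harm\to X\times\Hol$.
\end{thm}

To recover $f$ from $\phi$ one solves Hitchin's equation for a metric
$D\to K_\C/K$ which is trivial on $\partial D$, and integrates the resulting
flat $G$--connection. For $GL_n$ this Dirichlet problem has a unique solution
by \cite[Theorem~2]{Don}. Its linearization is a positive operator, so
continuity follows from the implicit function theorem. The same argument,
applied to $s\phi$ for $0\le s\le1$, shows that the solution in a faithful
representation takes values in $K_\C/K$.

We write $F_t(\phi)$ for the harmonic map $f$ with $f(1)=o$ and
$\phi_f=t\phi$. Thus $F_t$ maps $\cU(\eps)$ into $\cH_t(\eps)$.

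\subsection{A retraction onto $\Gamma$}

\begin{lem}\label{l:retract}
For every $\eps$ there exist $\eps'<\eps$ and a retraction
$\varrho:\cU(\eps')\to\Gamma$ which is homotopic to the inclusion as a map
into $\cU(\eps)$.
\end{lem}

\begin{proof}
Let $\phi\in\cU(\eps')$ with $\eps'$ small. On the unit circle
$N(z^{-m/2}\phi(z))$ is a smooth loop in $\fk$. By \cite[Ch.~8]{PS} we can
write $\exp(iN)=gk$, where $k$ is a loop in $K$ and $g:D\to K_\C$ is
holomorphic with $g(0)\in\exp(i\fk)$. The factors are unique and depend
continuously on $\phi$. The space of such $g$ is contractible, so the map
$\phi\mapsto\psi=g\inv\cdot\phi$ is homotopic to the identity of
$\cU(\eps')$. It fixes $\Gamma$.

By \eqref{e:polar}, $z^{-m/2}\psi(z)$ lies within $O(\eps')$ of $\cO$ for
$|z|=1$. So $\psi$ is bounded, and $\psi-z^m\bar\psi=O(\eps')$ on the circle.
For the Taylor coefficients this gives $\psi_j=O(\eps')$ when $j>m$, and
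$\psi_j-\bar\psi_{m-j}=O(\eps')$ when $j\le m$. Therefore the truncation
$\psi^0=\sum_{j\le m}\psi_jz^j$ differs from $\psi$ by $O(\eps')$ on
$|z|\le1/2$. By compactness the distance from $\psi^0$ to $\Gamma$ tends to
zero with $\eps'$, uniformly in $\phi$. Now $\Gamma$ is a retract of a
neighbourhood in the space of polynomials of degree $\le m$. We let
$\varrho(\phi)$ be the image of $\psi^0$ under such a retraction.

Put $\psi^{[s]}(z)=s^{-m/2}\psi(sz)$. For $1/2\le s\le1$ this operation
increases $\sup|q(\psi)-c|$ by at most a bounded factor. We move $\psi$ to
$\psi^{[1/2]}$, follow the short straight segment to $\varrho(\phi)^{[1/2]}$,
and then let $s$ return to $1$. If $\eps'$ is small this homotopy stays in
$\cU(\eps)$.
\end{proof}

\section{The maps $\Phi$ and $\Psi$}

Divide $D$ into the sectors $D_j=\{|\arg z-2\pi j/p|\le\pi/p\}$, for
$j\in\Z/p$. On $D_j$ let
\[
\zeta_j=\tfrac4p\,(e^{-2\pi ij/p}z)^{p/2},\qquad u=\mathrm{Re}\,\zeta_j\ge0.
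\]
Then $u$ vanishes on the rays between the sectors, where
$\zeta_{j+1}=-\zeta_j$, and $u_z=\pm z^{m/2}$. Given $t$, we use on $D_j$ the
coordinates $a+ib=t\zeta_j$. In these coordinates
\begin{equation}\label{e:flat}
f_a-if_b=\pm f_z/(tz^{m/2}).
\end{equation}
To $\mathbf B=(y;(B_j))\in\cC$ we attach the Lipschitz map
$\tau_{\mathbf B,t}:D\to X$ given by
\[
\tau_{\mathbf B,t}(z)=\exp_y\bigl(t\,u(z)\,e_{B_j}(y)\bigr),\qquad z\in D_j.
\]
Its image consists of $p$ geodesic segments issuing from $y$. We will show
that a harmonic map has invariants close to $c$ roughly when it is close to
one of these maps. For any map $f$ on $D$ and $0<s\le1$ we write
$f^s(z)=f(sz)$. Note that $\tau^s_{\mathbf B,t}=\tau_{\mathbf B,s^{p/2}t}$.

\subsection{From harmonic maps to flags}
In this subsection $f\in\cH_t(\eps)$. How small $\eps$ and how large $t$
must be depends only on $G$, $m$ and the given constant $\eta$ or $\kappa$.

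\begin{lem}\label{l:local}
Let $\eta>0$. If $\eps$ is small and $t$ is large, then on
$\eta\le|z|\le3/4$ we have, in the coordinates $(a,b)$,
\[
\dist(f_a,\cO)\le\eta,\qquad|f_b|\le\eta,\qquad|\nabla df|\le\eta.
\]
\end{lem}

\begin{proof}
Otherwise take a sequence of counterexamples with $\eps\to0$ and
$t\to\infty$. Centre the coordinates $(a,b)$ at the offending point, and move
its image to $o$ by an element of $G$. The coordinates extend to discs of
radius tending to infinity, on which $|df|$ is uniformly bounded by
\eqref{e:simpson}. So a subsequence converges, with all derivatives, to a
harmonic map $f:\C\to X$ with $|df|$ bounded. By \eqref{e:flat} it satisfies
$q(f_a-if_b)=q(H)$. A bounded subharmonic function on $\C$ is constant, so
\eqref{e:bochner} gives $\nabla df=0$ and $[f_a,f_b]=0$. Thus $f_a$ and $f_b$
are simultaneously $K$--conjugate into $\fa$, and then $f_a-if_b\in WH$.
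Hence $f_b=0$ and $f_a\in\cO$, a contradiction.
\end{proof}

Fix a small constant $\kappa_0\in(0,1/4)$, to be decreased once more in the
next proof, such that
\begin{equation}\label{e:antipodal}
|e_B(y)+e_{B'}(y)|\le2\kappa_0\quad\Longrightarrow\quad
B,B'\text{ are opposed and }(B|B')_y\le1.
\end{equation}
The next lemma is a simple form of the local--to--global principle of
\cite{KLP}.

\begin{lem}\label{l:stable}
Let $0<\kappa\le\kappa_0$, let $\eps$ be small and $t$ large, and let
$B\in\cB$. Consider a path in $D_j\cap\{\kappa/2\le|z|\le3/4\}$ which in the
$(a,b)$--plane is a segment with slope in $[-1,1]$. If $|f_a-e_B|\le\kappa$
at its right endpoint, then the same holds along the whole path.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:local} with $\eta$ much smaller than $\kappa$.
Parameterize the path by $a$ and put $Z=f_a-e_B$. Since $Se_B=0$, equation
\eqref{e:shape} shows that the covariant derivative is $Z'=SZ+O(\eta)$. As
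$f_a$ is within $\eta$ of $\cO$, the component of $Z$ normal to $\cO$ at
$e_B$ is $O(\eta+|Z|^2)$. So at a point where $|Z|=\kappa$ we have
\[
\langle Z',Z\rangle\ge\kappa^2-C(\eta+\kappa^2)^2-C\eta\kappa>0,
\]
provided $\kappa_0$ is small. Therefore, once $|Z|$ exceeds $\kappa$, it
continues to do so as $a$ increases.
\end{proof}

Let $z_j=\frac12e^{2\pi ij/p}$. We call a $p$--tuple of flags $(B_j)$
\emph{$\kappa$--adapted} to $f$ if $|f_a-e_{B_j}|\le\kappa$ at $z_j$ for all
$j$.

\begin{prop}\label{p:phi}
Let $0<\kappa\le\kappa_0$, and let $\eps$ be small and $t$ large. If $(B_j)$
is $\kappa$--adapted to $f$, then $\mathbf B=(f(0);(B_j))$ lies in
$\cC(C\kappa t)$, and
\[
\dist(f,\tau_{\mathbf B,t})\le C\kappa t\qquad\text{on }|z|\le1/4.
\]
\end{prop}

\begin{proof}
Let $z\in D_j$ with $\kappa\le|z|\le1/4$. In the $\zeta_j$--plane $z$ lies in
the right half--plane, and $z_j$ is a positive real number of at least twice
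the modulus. So the segment joining them has slope in $[-1,1]$, and stays at
distance at least $|\zeta_j(z)|/\sqrt2$ from the origin. By
Lemma~\ref{l:stable} we get $|f_a-e_{B_j}|\le\kappa$ at $z$.

Now differentiate along a radius of $D_j$, and write
$\tau=\tau_{\mathbf B,t}$. We have $\tau'=tu'e_{B_j}$ with $u'\ge0$. The
error $|f'-tu'e_{B_j}|$ is at most $C\kappa t$ for $\kappa\le|z|\le1/4$, and
at most $Ct$ for $|z|\le\kappa$. Since $\beta_{B_j}$ is concave, the
derivative of $\dist(f,\tau)$ is bounded above by this error. The distance
estimate follows by integration.

Finally let $z$ be the point of $D_j\cap D_{j+1}$ with $|z|=1/4$. The
coordinate $a$ has opposite signs for the two sectors, so
$|e_{B_j}+e_{B_{j+1}}|\le2\kappa$ at $f(z)$. Moreover
$\dist(f(z),f(0))\le C\kappa t$, because $\tau(z)=f(0)$. By
\eqref{e:antipodal} the two flags are opposed and
$(B_j|B_{j+1})_{f(0)}\le1+2C\kappa t$.
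\end{proof}

We define $\Phi(f)=(f(0);(B_j))$, where $B_j$ is the flag with
\[
e_{B_j}=\nu(f_a-if_b)\quad\text{at }z_j.
\]
By Lemma~\ref{l:local} these flags are $\kappa$--adapted when $\eps$ is small
and $t$ is large. So we obtain a continuous map $\Phi:\cH_t(\eps)\to\cC$.

\subsection{From flags to harmonic maps}
Given $t$ and $\mathbf B\in\cC$, let $g$ be the harmonic map with the same
boundary values as $\tau_{\mathbf B,t}$. We define
$\Psi(\mathbf B)=g^{1/2}$. This is a continuous map $\cC\to\Harm$. Put
$t'=2^{-p/2}t$, and assume $t'\ge1$.

\begin{prop}\label{p:psi}
Let $\delta>0$ be sufficiently small.
\begin{enumerate}
\item If $\mathbf B\in\cC(\delta t)$ and $f$ is a harmonic map with
$\dist(f,\tau_{\mathbf B,t})\le\delta t$ on $\partial D$, then
$f^{1/2}\in\cH_{t'}(C\sqrt\delta)$.
\item For large $t$ the map $\Phi\circ\Psi:\cC(\delta t)\to\cC$ is homotopic
to the inclusion.
\end{enumerate}
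\end{prop}

\begin{proof}
Let $\beta_j$ be $\beta_{B_j}$, normalized to vanish at $y$. Then
$\beta_j+\beta_{j+1}\le\delta t$ on all of $X$. Put $E_0=\int_D|du|^2$. Since
$u$ is harmonic in each sector,
\[
I:=\sum_j\int_{D_j}\langle d(\beta_j\circ g),du\rangle
=\sum_j\int_{\partial D_j}(\beta_j\circ g)\,\partial_nu .
\]
On the circular arcs $\beta_j\circ g=tu$, so these contribute $tE_0$
together. On the ray $D_j\cap D_{j+1}$ we have $\partial_nu=-|du|$ from both
sides, and the integral of $|du|$ along the ray is $4/p$. Hence
$I\ge tE_0-4\delta t$. The energy of $g$ is at most that of
$\tau_{\mathbf B,t}$, which is $t^2E_0$. Therefore
\begin{equation}\label{e:calib}
\sum_j\int_{D_j}|dg-t\,du\otimes e_{B_j}|^2
=\int_D|dg|^2-2tI+t^2E_0\le8\delta t^2.
\end{equation}

For $f$ as in (1), inequality \eqref{e:SY} gives $\dist(f,g)\le\delta t$ on
$D$. Integrating \eqref{e:SY} against a cutoff function, we find
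$\int|df-P\,dg|^2\le C\delta^2t^2$ over $|z|\le7/8$. So on this disc $f_z/t$
is within $C\sqrt\delta$, in the $L^2$ norm, of a section with values in
$z^{m/2}\cO$. As $|df|^2$ is subharmonic, $f_z/t$ is bounded on $|z|\le3/4$.
Thus the holomorphic function $q(f_z/t)-c$ has $L^2$ norm at most
$C\sqrt\delta$ there. It is then bounded by $C\sqrt\delta$ on $|z|\le1/2$,
which proves (1).

For (2) let $f=\Psi(\mathbf B)$, and use the coordinates $a+ib=t'\zeta_j$.
Fix $\kappa$ much smaller than $\kappa_0$. By (1), the results of the
previous subsection apply to $f$, for both $\kappa$ and $\kappa_0$, when
$\delta$ is small and $t$ is large. Take a fixed small disc around
$\frac54z_j$. By \eqref{e:calib} it contains a point where
$|f_a-e_{B_j}|\le C\sqrt\delta\le\kappa$. Applying Lemma~\ref{l:stable} to
the segment from $z_j$ to this point, we see that $(B_j)$ is
$\kappa$--adapted to $f$. The vectors
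\[
\nu\bigl((1-s)e_{B_j}+s(f_a-if_b)\bigr)\quad\text{at }z_j,\qquad0\le s\le1,
\]
then define a path of $\kappa_0$--adapted tuples from $(B_j)$ to the flags of
$\Phi(f)$. By Proposition~\ref{p:phi} consecutive flags remain opposed along
it. Moving $y$ to $f(0)$ along the geodesic completes the homotopy.
\end{proof}

\begin{thm}\label{t:equiv}
The spaces $\cB^*_m$ and $\Gamma_H$ are homotopy equivalent.
\end{thm}

\begin{proof}
Choose $\eps$ such that $\Phi$ is defined on $\cH_t(\eps)$ for all large $t$.
Next choose $\eps'$ and $\varrho$ by Lemma~\ref{l:retract}. Then choose
$\delta$ as in Proposition~\ref{p:psi}, with $C\sqrt\delta\le\eps'$. Finally
let $t$ be large and put $t''=2^pt$. For $\phi\in\Gamma$ the map
$f=F_{t''}(\phi)$ satisfies $q(f_z/t'')=c$ exactly. So
Proposition~\ref{p:phi}, with $\kappa$ small compared to $\delta$, shows that
$\mathbf B=\Phi(f)$ lies in $\cC(\delta t)$ and that
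\begin{equation}\label{e:close}
\dist(f^{1/4},\tau_{\mathbf B,t})\le\delta t\quad\text{on }D.
\end{equation}
We therefore have maps
\[
\Gamma\overset{\alpha''}\longrightarrow\cC(\delta t)
\overset{\mu}\longrightarrow\Gamma\overset{\alpha'}\longrightarrow\cC,
\]
where $\alpha''=\Phi\circ F_{t''}$, $\alpha'=\Phi\circ F_{t'}$ and
$\mu(\mathbf B)=\varrho(\phi_{\Psi(\mathbf B)}/t')$.

The composition $\mu\alpha''$ is homotopic to the identity. To see this, join
the boundary values of $\tau_{\mathbf B,t}$ and $f^{1/4}$ by geodesics, take
harmonic extensions, and restrict them to the disc of radius $1/2$. By
\eqref{e:close} and Proposition~\ref{p:psi}(1) we get a path in
$\cH_{t'}(\eps')$ from $\Psi(\mathbf B)$ to $f^{1/8}$. We continue the
corresponding path in $\cU(\eps')$ by $\phi_{f^s}/(s^{p/2}t'')$, for
$1/8\le s\le1$. This ends at $\phi$, and it remains to apply $\varrho$.

The composition $\alpha'\mu$ is homotopic to $\Phi\circ\Psi$, by
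Lemma~\ref{l:retract}, Theorem~\ref{t:don} and the contractibility of $X$. So
it is a homotopy equivalence, by Proposition~\ref{p:psi}(2) and
Lemma~\ref{l:exhaust}. Thus $\mu$ has a left and a right homotopy inverse. It
follows that $\mu$ and $\alpha'$ are homotopy equivalences.

The flag $B_0$ of $\alpha'(\phi)$ is defined by the vector $\nu(f_a-if_b)$ at
$z=1/2$, where now $f=F_{t'}(\phi)$. Let $z$ move from $1/2$ to $1$. The
vector remains defined, and it ends at $\phi(1)\in\cO\subset T_oX$. So
$\alpha'$ commutes up to homotopy with the bundle projections of $\Gamma$ and
$\cC$ to $\cO=\cB$. Hence the fibres are homotopy equivalent.
\end{proof}

\section{Decomposition of $\Gamma_H$}

\subsection{Hessenberg varieties}
Let $\Sigma=\{\si\in K\ |\ \si\cdot H=(-1)^mH\}$. This is a coset of $M$, and
$\si^4=1$ for all $\si\in\Sigma$. Given $\si$, let $L$ be the identity
component of its centralizer in $K_\C$, with Lie algebra $\fl$, and put
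\[
V=\{A\in\fp_\C\ |\ \si\cdot A=(-1)^mA\}.
\]
Let $E$ be $i$ times the Lie algebra of a maximal torus of $L\cap K$, and let
$\Xi_\si$ be the set of $x\in E$ which are dominant for $L$ and satisfy
$\exp(-i\pi x)=\si$.

Given $x\in E$, subscripts will refer to eigenvalues of $\ad x$ on
complexified spaces. For example $\fk_{>2}$ is the sum of the eigenspaces in
$\fk_\C$ with eigenvalue greater than $2$. Let $P_x\subset L$ be the
parabolic subgroup with Lie algebra $\fl_{\ge0}$. We define
\begin{gather*}
\Hess(x)=\{gP_x\in L/P_x\ |\ g\inv\cdot H\in V_{\ge-m}\},\\
h(x)=\dim\fl_{>0}-\dim V_{>m},\qquad
d(x)=\sum_{j\ge1}\bigl(\dim\fk_{>2j}-\dim\fp_{>2j+m}\bigr).
\end{gather*}

\begin{lem}\label{l:smooth}
The variety $\Hess(x)$ is empty or smooth of dimension $h(x)$. Up to
diffeomorphism it does not change if $H$ is replaced by another element of
$V$ which is regular semisimple in $\fg_\C$.
\end{lem}

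\begin{proof}
It is the zero set of a section of the bundle with fibre $V/V_{\ge-m}$. Let
$H'\in V$ be regular semisimple. An element of $V_{>m}$ which is orthogonal
to $[\fl,H']$ is nilpotent and commutes with $H'$, so it is zero. Hence the
section is transverse. The second claim follows from Ehresmann's theorem,
since the regular semisimple elements of $V$ form a connected set.
\end{proof}

Let
\[
\cF_m=\Bigl\{\xi\in\fk\ \Big|\
\prod_{j=0}^m\bigl(\ad\xi-i(m-2j)\bigr)H=0\Bigr\}.
\]
If $\xi\in\cF_m$ then $\si=\exp(\pi\xi)$ lies in $\Sigma$, and
$i\xi=g\cdot x$ for some $g\in L\cap K$ and a unique $x\in\Xi_\si$. The
$(L\cap K)$--orbit of $x$ is $L/P_x$. A real vector lies in $V_{\ge-m}$
exactly when its weights are among $-m,-m+2,\dots,m$. So we have
\begin{equation}\label{e:F}
\cF_m=\bigsqcup_{\si\in\Sigma}\ \bigsqcup_{x\in\Xi_\si}\Hess(x).
\end{equation}
Only finitely many terms are nonempty, because $|\xi|\le|[\xi,H]|\le m$. For
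a connected component $Y$ of $\Hess(x)$ we write $d(Y)=d(x)$. We embed
$\cF_m$ in $\Gamma_H$ by sending $\xi$ to the polynomial with
$\phi(e^{2is})=e^{ims}\exp(-s\xi)\cdot H$.

\subsection{The complex structure}
Put $z=\varpi^4$. For $\si\in\Sigma$ let
\begin{align*}
\Gr_\si&=\{k\in K_\C(\!(\varpi)\!)\ |\ k(i\varpi)=\si k(\varpi)\}\big/
K_\C[[z]],\\
\Sp_\si&=\{k\in\Gr_\si\ |\ \varpi^{2m}k\inv\cdot H\in\fp_\C[[z]]\}.
\end{align*}
If $x\in\Xi_\si$ then $2x$ is a cocharacter, and left multiplication by
$\varpi^{-2x}$ identifies the affine Grassmannian of $K_\C$ with $\Gr_\si$.
So $\Sp_\si$ is an affine Springer fibre for the representation $\fp_\C$.

\begin{prop}\label{p:springer}
Each $\Sp_\si$ is a projective variety, and $\Gamma_H$ is homeomorphic to
$\bigsqcup_{\si\in\Sigma}\Sp_\si$.
\end{prop}

\begin{proof}
By \cite[Ch.~8]{PS} each point of $\Gr_\si$ has a unique representative $k$
which is a Laurent polynomial, takes values in $K$ for $|\varpi|=1$, and has
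$k(1)=1$. If the point lies in $\Sp_\si$, then
$\phi=\varpi^{2m}k\inv\cdot H$ belongs to $\Gamma_H$.

Conversely let $\phi\in\Gamma_H$. Then $\varpi^{-2m}\phi(\varpi^4)$ is a
morphism from $\C^*$ to the closed orbit $K_\C\cdot H=q\inv(q(H))$. The map
$k\mapsto k\inv\cdot H$ from $K_\C$ to this orbit is finite and \'etale. Lift
the morphism, at first on the universal cover of $\C^*$, so that $k(1)=1$.
Then $k(i\varpi)k(\varpi)\inv$ is a constant $\si\in\Sigma$. As $\si^4=1$,
the lift is single--valued, and it takes the unit circle into $K$. The matrix
entries of $k$ satisfy fixed monic equations over the coordinate ring of the
orbit. So they are Laurent polynomials, of degree bounded independently of
$\phi$. Thus $\Sp_\si$ is closed in a finite union of Schubert varieties, and
$\phi\mapsto k$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

Consider the parahoric group
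\[
\mathcal P=\{g\in K_\C[[\varpi]]\ |\ g(i\varpi)=\si g(\varpi)\si\inv,\
g(0)\in L\}.
\]
By the Bruhat decomposition, its orbits on $\Gr_\si$ are the
$\mathcal P\varpi^{-2x}$ with $x\in\Xi_\si$. The next proposition is an
instance of the paving in \cite{GKM}. We include the argument in order to
identify the rank.

\begin{prop}\label{p:paving}
The map $g\varpi^{-2x}\mapsto g(0)P_x$ exhibits
$\Sp_\si\cap\mathcal P\varpi^{-2x}$ as a tower of affine space bundles over
$\Hess(x)$, of total rank $d(x)$.
\end{prop}

\begin{proof}
For $l\ge0$ put
\[
\fk(l)=\bigoplus_{j\ge1}\fk_{-l/2-2j},\qquad
\fp(l)=\bigoplus_{j\ge1}\fp_{-m-l/2-2j}.
\]
Let $g_0$ be a value of a local section of $L\to L/P_x$. The points of the
orbit above $g_0P_x$ are uniquely of the form $g\varpi^{-2x}$ with
\[
g=g_0\exp(\varpi A_1)\exp(\varpi^2A_2)\cdots,\qquad A_l\in\fk(l).
\]
Such a point lies in $\Sp_\si$ if and only if, for every $l\ge0$, the
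coefficient of $\varpi^l$ in $g\inv\cdot H$ has no component in $\fp(l)$. For
$l=0$ this says that $H'=g_0\inv\cdot H$ lies in $V_{\ge-m}$. For $l>0$ the
coefficient is $[H',A_l]$ plus terms involving only $A_1,\dots,A_{l-1}$.

We claim that $\ad H'$ induces a surjection $\fk(l)\to\fp(l)$. Suppose that
$A\in\bigoplus_{j\ge1}\fp_{m+l/2+2j}$ is orthogonal to the image. Then
$[H',A]$ lies in $\bigoplus_{j\ge1}\fk_{l/2+2j}$ and is orthogonal to
$\fk(l)$, so it vanishes. As $A$ is nilpotent and $H'$ is regular semisimple,
$A=0$. This proves the claim. So $A_l$ ranges over an affine space of
dimension $\dim\fk(l)-\dim\fp(l)$, and the sum of these numbers over $l\ge1$
is $d(x)$.
\end{proof}

\begin{thm}\label{t:homology}
The space $\cB^*_m$ is homotopy equivalent to the complex projective variety
$\Gamma_H$. If $\cB'$ and $\Gamma'$ are corresponding connected components,
then for all $j$
\[
H_j(\cB',\Z)\cong\bigoplus_YH_{j-2d(Y)}(Y,\Z),
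\]
where $Y$ runs over the connected components of $\cF_m$ contained in
$\Gamma'$. In particular the Betti numbers of $\cB'$ in odd degrees are even,
and the components of $\cB^*_m$ correspond bijectively to the $Y$ with
$d(Y)=0$.
\end{thm}

\begin{proof}
The first statement is Theorem~\ref{t:equiv} together with
Proposition~\ref{p:springer}. By Proposition~\ref{p:paving}, $\Gamma'$ has a
filtration by closed subvarieties $Z_i$ such that each difference
$U=Z_i\setminus Z_{i-1}$ is a tower of affine bundles of rank $d=d(Y)$ over
one $Y\subset U$. Pullback and Poincar\'e duality give
\[
H_{j-2d}(Y)\cong H^{2\dim U-j}(Y)\cong H^{2\dim U-j}(U)\cong H_j^{BM}(U).
\]
By resolution of singularities $U$ has a smooth projective compactification
$\widetilde U$ to which the maps $U\to Y$ and $U\to Z_i$ both extend. The
isomorphism above factors as
\[
H^{2\dim U-j}(Y)\to H^{2\dim U-j}(\widetilde U)\cong H_j(\widetilde U)\to
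H_j(Z_i)\to H_j^{BM}(U).
\]
So the last map is a split surjection, and
$H_j(Z_i)\cong H_j(Z_{i-1})\oplus H_{j-2d}(Y)$. The final assertions follow
from Hodge theory on $Y$ and from the case $j=0$.
\end{proof}

\section{Calculation of the Betti numbers}

Fix $\si\in\Sigma$, and let $W_L$ be the Weyl group of $L$. In this section
$x$ is any rational point of $E$, and $W_x\subset W_L$ is its stabilizer. By
Lemma~\ref{l:smooth} and the localization formula on $L/P_x$, the Euler
characteristic of $\Hess(x)$ is
\begin{equation}\label{e:euler}
\chi(x)=\Bigl[\ \sum_{w\in W_L/W_x}w\Bigl(\prod_{\alpha(x)>0}
\frac{1+\alpha}{\alpha}\prod_{\lambda(x)>m}\frac{\lambda}{1+\lambda}\Bigr)
\Bigr](0).
\end{equation}
Here $\alpha$ runs over the roots of $L$, and $\lambda$ over the weights of
$V$ with multiplicity. The sum is a rational function on $E$ which is regular
at $0$. The canonical basis allows us to pass from these numbers to Betti
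numbers.

For regular $x,x'$ let
\[
\ell(x,x')=\#\{\lambda\ |\ \text{exactly one of }\lambda(x),\lambda(x')
\text{ exceeds }m\}-\#\{\alpha\ |\ \alpha(x)\alpha(x')<0\}.
\]
For arbitrary $x$ choose a regular $x^+$ with the same space $V_{>m}$ and
with $P_{x^+}\subset P_x$, by shrinking $x$ slightly and then perturbing it.
Let $a_x(v)$ be the Poincar\'e polynomial of the flag variety $P_x/P_{x^+}$,
multiplied by the power of $v$ which makes it symmetric under
$v\mapsto v\inv$. On the free $\Z[v,v\inv]$--module with basis the symbols
$[x]$ we define a bilinear form with values in $\mathbb Q(v)$ by
\[
([x],[x'])=\frac1{(1-v^2)^{\dim E}\,a_x\,a_{x'}}
\sum_{w\in W_L}v^{\ell(x^+,\,wx'^+)}.
\]
Let $\mathbf V$ be the quotient by the radical of this form. The symbols
$[x]$ have only finitely many distinct images in $\mathbf V$.

The reductive Lie algebra $\fl\oplus V$ is $\Z/2$--graded. Its centre
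commutes with $H$, so it is a trivial summand of $V$ and plays no role. Let
$I_x$ be the direct image of the constant perverse sheaf under
$L\times_{P_x}V_{>m}\to V$. It is a direct sum of shifted simple perverse
sheaves. The following is the case of the principal block in
\cite[Part II, \S\S10--11]{LY}.

\begin{thm}[Lusztig and Yun]\label{t:LY}
The map $[x]\mapsto I_x$ identifies $\mathbf V$ with the free
$\Z[v,v\inv]$--module on the simple perverse sheaves which occur in the
$I_x$, with $v$ acting by the shift. Up to sign, these sheaves are the
elements $b\in\mathbf V$ which satisfy $(b,b)\in1+v\Z[[v]]$ and are fixed by
the involution $v\mapsto v\inv$, $[x]\mapsto[x]$.
\end{thm}

Let $\mathbb B_\si$ consist of one element from each pair $\pm b$. This is
the canonical basis, and it is determined by the roots of $L$ and the weights
of $V$. Write
\[
[x]=\sum_{b\in\mathbb B_\si}M_{x,b}(v)\,b,\qquad b=\sum_xN_{b,x}(v)\,[x],
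\]
with coefficients in $\Z[v,v\inv]$, and set
\[
e(b)=\sum_x(-1)^{h(x)}\chi(x)\,N_{b,x}(-1).
\]

\begin{thm}\label{t:betti}
The Poincar\'e polynomial of $\Hess(x)$ is
$v^{h(x)}\sum_bM_{x,b}(v)\,e(b)$. Consequently
\[
\sum_j\dim H_j(\cB^*_m,\mathbb Q)\,v^j
=\sum_{\si\in\Sigma}\ \sum_{\substack{x\in\Xi_\si\\|x|\le m}}\
\sum_{b\in\mathbb B_\si}v^{2d(x)+h(x)}M_{x,b}(v)\,e(b).
\]
\end{thm}

\begin{proof}
The products $M_{x,b}\,e(b)$ do not depend on the choice of signs, so we may
take each $b$ to be a simple perverse sheaf. By Lemma~\ref{l:smooth} we may
replace $H$ by a general point of $V$. By smooth proper base change we may
also work with $\ell$--adic sheaves in large characteristic.

The Killing form identifies $V$ with its dual, and the annihilator of
$V_{>m}$ is $V_{\ge-m}$. Hence the Fourier--Deligne transform of $I_x$ is the
direct image of the constant perverse sheaf on $L\times_{P_x}V_{\ge-m}$. This
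variety has dimension $\dim V+h(x)$. So the general stalk of the transform is
$H^*(\Hess(x))[\dim V+h(x)]$. On the other hand the transform of $b$ is
perverse, so its general stalk is concentrated in degree $-\dim V$. Call its
dimension $\mathrm{rk}(b)$. The Poincar\'e polynomial of $\Hess(x)$ is
therefore $v^{h(x)}\sum_bM_{x,b}(v)\,\mathrm{rk}(b)$.

Putting $v=-1$ we get
$(-1)^{h(x)}\chi(x)=\sum_bM_{x,b}(-1)\,\mathrm{rk}(b)$. Since
$\sum_xN_{b,x}M_{x,b'}=\delta_{b,b'}$, it follows that
$\mathrm{rk}(b)=e(b)$. The second formula now comes from \eqref{e:F} and
Theorem~\ref{t:homology}.
\end{proof}

\section{Types $G_2$ and $A$}

In this section $m=1$.

\subsection{Type $G_2$}
Here $\fk=\mathfrak{su}_2\oplus\mathfrak{su}_2$. Up to $K$--conjugacy $x$ is
a pair $(a,b)$ of nonnegative numbers. The roots of $\fk$ take the values
$\pm2a,\pm2b$ on it, and the weights of $\fp$ take the values
$\pm a\pm b,\pm3a\pm b$. Suppose $x=i\xi$ with $\xi\in\cF_1$. Then
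$H\in\fp_1\oplus\fp_{-1}$. Since $H$ has finite stabilizer in $K$, two
independent weights take the value $1$. This leaves
\[
(a,b)=(0,1),\quad(\tfrac12,\tfrac12),\quad(1,2),\quad(1,0),\quad
(\tfrac13,0).
\]
The last pair contradicts $\si^4=1$, and $(1,0)$ has $h=-1$. The first three
have $d=0$, so $\Gamma_H=\cF_1$. For $(0,1)$ we have
$\fp_\C=\fp_1\oplus\fp_{-1}$, so the whole conjugacy class of $\xi$ lies in
$\cF_1$. It is a $2$--sphere. The other two pairs have $h=0$ and give
isolated points. There are eleven components in all \cite{Rie}, so we obtain
the following refinement of the theorem of \cite{MR}.

\begin{thm}
In type $G_2$, ten components of $\cB^*$ are contractible and the remaining
one is homotopy equivalent to $S^2$.
\end{thm}

\subsection{Type $A$}
Let $G=SL_n(\R)$ and $K=SO_n$. The eigenvectors of $H$ for a pair of opposite
nonzero eigenvalues span a plane. On each such plane $\si\in\Sigma$ acts by
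one of two reflections or by one of two quarter turns. Write
$\R^n=U'\oplus U''$, where $\si^2=1$ on $U'$ and $\si^2=-1$ on $U''$. An
element $\xi\in\cF_1$ with $\exp(\pi\xi)=\si$ is the direct sum of solutions
of $[\xi,[\xi,H]]=-H$ on $U'$ and on $U''$. The eigenvalues of $x=i\xi$ lie
in $\Z$ on $U'$, and in $\frac12+\Z$ on $U''$.

A point of $\Hess(x)$ is a self--dual $\si$--stable decreasing filtration
$F_j$ of the type given by $x$, such that $HF_j\subset F_{j-1}$. No nonzero
isotropic subspace is stable under $H$. So the eigenvalues of $x$ on each of
$U'$ and $U''$ form an unbroken string. Also, on $U'$ the numbers of even and
of odd eigenvalues differ by at most one, since $\dim\ker H\le1$.

Suppose for example that $\dim U''=2s$, and that the positive eigenvalues of
$x$ on $U''$ are
\begin{equation}\label{e:hook}
k+\tfrac12,\ \dots,\ \tfrac52,\ \tfrac32,\ \tfrac12,\ \dots,\ \tfrac12,
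\qquad1\le k<s.
\end{equation}
Let $w$ span the smallest step of the filtration. It lies in an eigenspace of
$\si$, which has dimension $s$. The vectors $w,Hw,\dots,H^{k-1}w$ determine
the filtration, and the conditions on $w$ are $(w,H^{2j+1}w)=0$ for
$0\le j<k$. So we get a smooth complete intersection of $k$ quadrics in
$\PP^{s-1}$.

Table~I lists all the cases with $h\ge0$ in dimensions $2$ to $8$. (In
dimension $0$ or $1$ the only solution is $\xi=0$.) The entries include the
choices of $\si$, and $\mathcal E$ denotes a curve of genus one. Those not
covered by \eqref{e:hook} are read off from the filtration in the same way.
For instance the eigenvalues $2,1,1$ in dimension $8$ call for a line
$\C w\subset\C^4$ with $w$ and $Hw$ isotropic, together with one of the two
isotropic planes through $Hw$.

\begin{center}
\medskip
Table I. Solutions on $U'$ (left) and on $U''$ (right), listed by the\\
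positive eigenvalues of $x$ and of $2x$, respectively.

\medskip
\begin{tabular}[t]{c|c|c}
Dim & $x$ & Solutions\\ \hline
3 & 1 & 4 points\\
4 & 1 & 8 points\\
5 & 1 & 8 points\\
5 & 2,1 & 16 points\\
7 & 1,1 & $16\,\PP^1$\\
7 & 2,1,1 & 64 points\\
7 & 3,2,1 & 64 points\\
8 & 1,1 & $32\,\PP^1$\\
8 & 2,1,1 & $32\,\mathcal E$\\
8 & 3,2,1 & 128 points
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c}
Dim & $2x$ & Solutions\\ \hline
2 & 1 & 2 points\\
4 & 1,1 & 4 points\\
4 & 3,1 & 8 points\\
6 & 1,1,1 & 8 points\\
6 & 3,1,1 & $8\,\PP^1$\\
6 & 5,3,1 & 32 points\\
8 & 1,1,1,1 & 16 points\\
8 & 3,1,1,1 & $16\,(\PP^1\times\PP^1)$\\
8 & 3,3,1,1 & $32\,\PP^1$\\
8 & 5,3,1,1 & $16\,\mathcal E$\\
8 & 5,3,3,1 & 128 points\\
8 & 7,5,3,1 & 128 points
\end{tabular}
\medskip
\end{center}

Call $\xi\in\cF_1$ \emph{principal} if $\xi=\frac12(e-e^T)$ for an
$\mathfrak{sl}_2$--triple $(e,2H,e^T)$. There are $2^{n-1}$ such elements,
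one for each choice of signs of the entries of $e$.

\begin{prop}\label{p:spin}
Let $n\ge6$. The principal elements are isolated points of $\Gamma_H$. Two
other elements of $\cF_1$ lie in the same component of $\Gamma_H$ if and only
if they give the same element $\exp(\pi\xi)$ of $\mathrm{Spin}_n$.
\end{prop}

\begin{proof}
If $\xi$ is principal then $\phi(0)$ is a regular nilpotent element. The set
of all $\phi\in\Gamma_H$ with this property is open. Each such $\phi$ is
conjugate under $K_\C[[z]]$ into the Kostant--Rallis section through
$\phi(0)$, where it is determined by $q(\phi)=c$; see \cite{KR}. So these
$\phi$ lie in finitely many $K_\C[[z]]$--orbits. Points of
$\bigsqcup\Sp_\si$ which give the same orbit differ by an element of $M$.
Hence the open set is finite, which proves the first claim.

Lift the path $k(e^{is/2})$, $0\le s\le\pi$, of
Proposition~\ref{p:springer} to $\mathrm{Spin}_n$. Its endpoint is a locally
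constant function on $\Gamma_H$, and it equals $\exp(\pi\xi)$ on $\cF_1$. It
has $2^n$ possible values, two for each $\si$. We check that each value is
attained by a non--principal $\xi$. Given $\si$, there is a solution for
which $x$ has eigenvalues $\pm\frac12$ on $U''$, $0$ where $\si=1$, and
$\pm1$ where $\si=-1$. If the last space is nonzero, reversing $\xi$ on one
plane in it changes the lift. Otherwise $\dim U''\ge6$, and we change the
lift by using \eqref{e:hook} with $k=1$. We have now found $2^{n-1}+2^n$
distinct components, and by \cite{SSV} there are no more.
\end{proof}

The element $\exp(\pi\xi)\in\mathrm{Spin}_n$ depends only on $\si$ and $x$.
So in type $A$, Theorem~\ref{t:betti} gives the Betti numbers of every
individual component.

\begin{thm}
Let $G=SL_n(\R)$.
\begin{enumerate}
\item For $n\le8$ the homology of $\cB^*$ is free, with Poincar\'e polynomial
as in Table~II. For $n=6$, eight components are homotopy equivalent to $S^2$
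and the other $88$ are contractible.
\item The space $\cB^*$ has nonzero homology in some odd degree if and only
if $n\ge8$.
\item The highest degree in which $\cB^*$ has nonzero homology is
$n^2/4-O(n^{3/2})$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we sum over the ways of distributing the planes between $U'$ and
$U''$, take products of entries of Table~I, and compute $d$ from the
eigenvalues of $x$. For $n\le6$ we always find $d=0$, so that
$\Gamma_H=\cF_1$.

For the rest take $\dim U''=2s$ with $s=\lfloor n/2\rfloor$. If $s\ge4$, then
\eqref{e:hook} with $k=s-2$ gives a curve of genus $1+2^{s-3}(s-4)>0$.
Together with (1) this proves (2).

For (3) let $\mu_1\ge\mu_2\ge\cdots$ be a partition of $s$, and let $x$ have
the eigenvalue $j-\frac12$ with multiplicity $\mu_j$. Then $U''$ is a sum of
irreducible $\mathfrak{sl}_2(\R)$--modules of even dimension, on which $\xi$
acts as half the standard rotation generator. Letting the diagonal generator
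act with a generic scale on each summand, we get a regular semisimple $H'$
with $[\xi,[\xi,H']]=-H'$. After conjugation $H'$ is dominant, so that
$\exp(\pi\xi)\in\Sigma$. By Lemma~\ref{l:smooth}, $\Hess(x)$ is nonempty. Its
fundamental class contributes in degree
\[
2(d+h)=2\sum_{j\ge1}\bigl(\dim\fk_{\ge2j}-\dim\fp_{\ge2j+1}\bigr)
\ge s^2-\sum_j\mu_j^2-2\sum_j(j-1)\mu_j .
\]
Here we used that $\fl=\mathfrak{gl}_s$, and that the nonzero weights of
$\fp$ are those of $\fk$ together with twice the nonzero eigenvalues of $x$.
If the diagram of $\mu$ fits in a square of side $\lceil\sqrt s\rceil$, the
right hand side is at least $s^2-3s\lceil\sqrt s\rceil$. On the other hand
the cells of Deodhar's decomposition \cite{Deo,MR} have codimension at most
$\ell(w_0)/2$. So by Poincar\'e duality there is no homology above degree
$n(n-1)/4$.
\end{proof}

The constant terms in Table~II were computed from Table~I alone. They agree
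with the numbers of components found in \cite{SSV}.

\begin{center}
\medskip
Table II. The Poincar\'e polynomial of $\cB^*$ for $SL_n$.

\medskip
\begin{tabular}{c|l|c}
$n$ & Poincar\'e polynomial & Euler characteristic\\ \hline
2 & $2$ & 2\\
3 & $6$ & 6\\
4 & $20$ & 20\\
5 & $52$ & 52\\
6 & $96+8v^2$ & 104\\
7 & $192+312v^2$ & 504\\
8 & $384+784v^2+96v^3+96v^4$ & 1168
\end{tabular}
\end{center}

\end{document}
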